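# Extinction for fast diffusion with strong absorption: exact asymptotics and the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u^m-u^q$ in $\mathbb R^N$, with $0<m<q<1$ and continuous data tending to zero at infinity. We determine exactly when the extinction rate $\|u(t)\|_\infty\le C(T-t)^{1/(1-q)}$ holds. Whenever it holds, we prove that the solution converges, uniformly in relative error, to a unique self-similar profile. No symmetry or decay rate of the data is assumed.

## 1. Introduction

Let $N\ge1$ and $0<m<q<1$. Let $u$ be the bounded solution of
$$u_t=\Delta u^m-u^q\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0, \tag{1.1}$$
where $u_0$ is always bounded, continuous, nonnegative and not identically zero. We write $u_0\in C_0$ if also $u_0(x)\to0$ as $|x|\to\infty$. The solution has a finite extinction time $T$. Set
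$$\alpha=\frac1{1-q},\quad \beta=\frac{q-m}{2(1-q)},\quad k=\frac\alpha\beta=\frac2{q-m},\quad m_c=\frac{(N-2)_+}N,\quad m_s=\frac{N-2}{N+2},$$
$$p=\frac qm,\qquad \lambda=mk=\frac2{p-1},\qquad \Lambda=\lambda(\lambda+2-N),\qquad K=(\Lambda_+)^{1/(q-m)}.$$
The function $(T-t)^\alpha f((T-t)^\beta x)$ solves the equation if and only if
$$\Delta f^m+\beta y\cdot\nabla f+\alpha f-f^q=0. \tag{1.2}$$

### Previous results

Iagar and Laurençot [IL1, Theorem 1.1] proved that, if $m>m_c$ and $u_0\le C|x|^{-k}$, then
$$\|u(t)\|_\rho\le C_\rho(T-t)^{\alpha-N\beta/\rho},\qquad 1\le\rho\le\infty. \tag{1.3}$$
They obtained lower bounds of the same order for $\rho\ge m+1$. They also predicted that $\|u(t)\|_\rho\sim\gamma_\rho(T-t)^{\alpha-N\beta/\rho}$ and that extinction is asymptotically self-similar. To my knowledge, these bounds are the best previous result for $N\ge2$.

For $N=1$ and compactly supported data, the $L^\infty$ rate, self-similar behaviour and uniqueness of the profile are due to Ferreira and Vázquez [FV] and Ferreira, Galaktionov and Vázquez [FGV]. The borderline case $q=m$ is studied in [DS]. For related equations with gradient or weighted absorption, uniqueness of the profile for $N\ge2$ and convergence to it are left open in [IL2, IM].

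### The new result

If $m\ge m_c$, put $q_*=1$. If $m<m_c$, so that $N\ge3$, let $F_\sigma$ be the radial solution of
$$\Delta F^m+F+\sigma rF'=0,\qquad F(0)=1,\quad F'(0)=0, \tag{1.4}$$
and define
$$\mathcal Z=\{\sigma\ge0: F_\sigma\text{ reaches zero at a finite radius}\},\qquad \sigma_*=\sup(\mathcal Z\cup\{0\}),\qquad q_*=m+2\sigma_*.$$
In Section 4 we show that $\mathcal Z=[0,\sigma_*)$ and
$$q_*=m\ \text{ if }m\le m_s,\qquad m<\frac{2m}{m_c}-1\le q_*\le\frac m{m_c}<1\ \text{ if }m_s<m<m_c. \tag{1.5}$$
Problem (1.4) is the one that produces the anomalous exponent of subcritical fast diffusion [Ki, PZ]. We will not need results from that theory.

**Theorem.** *Let $N\ge1$ and $0<m<q<1$.*

**(a)** *Suppose $q<q_*$. Then (1.2) has exactly one positive classical solution $f$ tending to zero at infinity. It is radial and decreasing, and $|y|^kf(y)$ increases to $K>0$. For every $u_0\in C_0$,*
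$$\lim_{t\to T}\ \sup_{x\in\mathbb R^N}\left|\frac{u(t,x)}{(T-t)^\alpha f((T-t)^\beta x)}-1\right|=0. \tag{1.6}$$
*Moreover $N/k<1$, and for every $\rho\in(N/k,\infty]$,*
$$\lim_{t\to T}(T-t)^{-\alpha+N\beta/\rho}\|u(t)\|_\rho=\|f\|_\rho\in(0,\infty). \tag{1.7}$$
*For $0<\rho\le N/k$, one has $\|u(t)\|_\rho=\infty$ for all $t\in(0,T)$.*

**(b)** *Suppose $q\ge q_*$. Then (1.2) has no positive solution tending to zero at infinity, and for every $u_0\in C_0$,*
$$\limsup_{t\to T}\,(T-t)^{-\alpha}\|u(t)\|_\infty=\infty.$$

**(c)** *If $m\ge m_c$, then $\|u(t)\|_\infty\le C(T-t)^\alpha$ even without the assumption $u_0\in C_0$.*

This improves (1.3) in three ways.

1. The bounds become exact asymptotics, with constants independent of $u_0$. This proves the prediction of [IL1] in every dimension.
2. The condition $u_0\le C|x|^{-k}$ is replaced by $u_0\to0$. Constant data show that some condition at infinity is needed in (a).
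3. The range $m>m_c$ is enlarged to the exact range of validity, which includes exponents $q$ for every $m>m_s$.

We do not determine the extinction rate in case (b).

The proof uses Aleksandrov reflection, estimates of Herrero–Pierre [HP] and Berryman–Holland [BH], and intersection comparison in the spirit of [FV, CP, MM]. The main new steps are Lemma 2, which shows that reflection inequalities appear in finite time for all data in $C_0$, and the uniqueness argument of Section 6.

## 2. Known facts used in the proof

**(F1) Basic properties.** Problem (1.1) is well posed. Bounded sub- and supersolutions obey the comparison principle, also in half-spaces and exterior domains. The solution is positive, hence smooth, in $(0,T)\times\mathbb R^N$, and
$$u_t\le\frac{u}{(1-m)t},\qquad \|u(t)\|_\infty\ge((1-q)(T-t))^\alpha. \tag{2.1}$$
Positivity and (2.1) hold for all $0<m<q<1$; see [IL1, Section 1, Proposition 1.4 and Lemma 4.1].

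**(F2) Compactness** [Di, Sa]. Locally uniformly bounded nonnegative weak solutions of $z_t=\Delta z^m+g$, with $g$ locally uniformly bounded, are locally equicontinuous. For the equations below, parabolic regularity upgrades locally uniform convergence to smooth convergence wherever the limit is positive.

**(F3) Smoothing** [Va, Chapter 3]. If $d=2(m+1)-N(1-m)>0$, that is, if $m>m_s$, solutions of $z_t=\Delta z^m$ satisfy
$$\|z(t)\|_\infty\le Ct^{-N/d}\|z(0)\|_{m+1}^{2(m+1)/d}.$$

**(F4) Gidas–Spruck theorem** [GS]. If $N\ge3$ and $m_s<m<1$, the only nonnegative classical solution of $\Delta w+w^{1/m}=0$ in $\mathbb R^N$ is zero.

**(F5) Zero number** [An, CP]. Let $z$ be a smooth radial solution of
$$z_t=A\Delta z+b\,y\cdot\nabla z+cz\quad\text{on }[t_1,t_2]\times\overline B_R,$$
with smooth radial coefficients, $A>0$, and $z(t,R)\ne0$ for all $t$. The number of zeros of $z(t,\cdot)$ in $[0,R]$ is finite for $t>t_1$ and nonincreasing. It drops strictly across every interior time at which there is a multiple zero. A zero at the origin is always multiple.

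The radial theorem is usually stated for $A=1$, $b=0$. To reduce to that case, use the radial variable $\int_0^rA^{-1/2}\big/\int_0^RA^{-1/2}$ and change time. The remaining extra drift is smooth and odd, and multiplying $z$ by a positive smooth function removes it. We apply (F5) to differences of $m$-th powers of positive solutions.

## 3. Tails and reflection

In this section $u_0\in C_0$. For $A,B,\nu>0$ and $r=|x|$, put
$$\Sigma_\pm(x)=Ar^{-\lambda}(1+Br^{-\nu})^{\pm1}.$$

**Lemma 1.**

(i) *Given $A>K^m$ and $t_0>0$, there are $B,\nu$ such that $u^m\le\Sigma_+$ for all $t\ge t_0$.*

(ii) *Given $0<A<K^m$, there are $\epsilon,\nu>0$ with the following property. If $w>0$ satisfies $\Delta w\le(1+\epsilon)w^p$ for $|x|\ge R$, and $w\ge\delta>0$ on $|x|=R$, then $w\ge\Sigma_-$ for $|x|\ge R$, with $B=B(A,R,\delta)$.*

(iii) *If $K>0$, then as $|x|\to\infty$, locally uniformly in $t\in(0,T)$,*
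$$|x|^ku\to K,\qquad u_t/u^q\to0,\qquad |\nabla u^m|=O(|x|^{-\lambda-1}).$$

*Proof.* Let $\pi=-r\Sigma_\pm'/\Sigma_\pm$. Then $|\pi-\lambda|\le\nu$ and $|r\pi'|\le\nu^2$. Hence, uniformly in $B$ and $r$,
$$r^2\Delta\Sigma_\pm/\Sigma_\pm=\pi(\pi+2-N)-r\pi'=\Lambda+O(\nu).$$
Also $r^2\Sigma_-^{p-1}\le A^{p-1}\le r^2\Sigma_+^{p-1}$ and $(K^m)^{p-1}=\Lambda_+$. Thus, for small $\epsilon,\nu$ independent of $B$,
$$\Delta\Sigma_+\le(1-\epsilon)\Sigma_+^p\ \text{ if }A>K^m,\qquad \Delta\Sigma_-\ge(1+\epsilon)\Sigma_-^p\ \text{ if }A<K^m. \tag{3.1}$$

(i) Put $M=\|u_0\|_\infty^m$. Since $q<1$, we can fix $\theta\in(0,1)$ with $1/m-1+\theta\ge p$. Let $h\ge0$ solve $h'=-\gamma h^\theta$ with $h(0)=h_0\in(0,1]$, and set $W=\Sigma_++h$. On the exterior domain $\{\Sigma_+<M\}$ we have $W\le M+1$, so
$$\partial_tW^{1/m}-\Delta W+W^p\ge\epsilon W^p-\frac\gamma mW^{1/m-1+\theta}\ge0$$
for a small $\gamma$ independent of $B$ and $h_0$. Choose $h_0$ so small that $h$ vanishes before $t_0$. Then choose $B$ so large that $u_0^m\le\Sigma_++h_0$. Comparison gives $u^m\le W$.

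(ii) Choose $B$ so that $\Sigma_-(R)\le\delta$. Since $\Sigma_-\to0$ at infinity, a positive supremum of $\Sigma_--w$ would be attained at an interior point. This contradicts (3.1).

(iii) Fix a compact interval of times in $(0,T)$. By (i) and (2.1), $\Delta u^m\le(1+\epsilon)u^q$ for large $|x|$. Positivity, (i) and (ii) now give $|x|^ku\to K$.

The functions $L^ku(t_0+L^{-1/\beta}t,Lx)$ solve the same equation as $u$. As $L\to\infty$, they converge to the stationary function $K|x|^{-k}$ locally uniformly on $\mathbb R\times(\mathbb R^N\setminus\{0\})$, uniformly for $t_0$ in compact subsets of $(0,T)$. Their derivatives therefore converge too, which gives the other two claims. ∎

**Lemma 2.** *If $K>0$, there is $L_0$ such that*
$$u(t,x)\ge u(t,x')\qquad\text{whenever }t\ge T/2\text{ and }|x'|\ge|x|+2L_0.$$

*Proof.* Fix a unit vector $e$ and a large $L$. All constants below are independent of both. Set
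$$w(t,x)=L^\lambda u^m(T/4+L^{-1/\beta}t,Lx),\qquad 0\le t\le L^{1/\beta}T/4.$$
Then $b(w)w_t=\Delta w-w^p$, where $b(w)=w^{1/m-1}/m$. Let $x^*$ be the reflection of $x$ in the plane $\{x\cdot e=1\}$. Put $w^*(t,x)=w(t,x^*)$ and $z=w-w^*$.

For $|x|\le1/2$, Lemma 1(iii) and positivity give $w\ge2^\lambda K^m-o(1)$ and $w^*\le K^m+o(1)$ as $L\to\infty$. So $z\ge c_0>0$ there.

In $D=\{x\cdot e<1,\ |x|>1/2\}$ we have
$$\mathcal Lz:=b(w)z_t-\Delta z+cz=0,\qquad c=\frac{w^p-(w^*)^p}{w-w^*}+\frac{b(w)-b(w^*)}{w-w^*}\,w_t^*,$$
where the quotients are read as derivatives when $w=w^*$. In $D$ we have $|x|\le|x^*|\le5|x|$, so $w$ and $w^*$ are both comparable to $|x|^{-\lambda}$. The first term of $c$ is thus comparable to $|x|^{-2}$. The second is $o(1)|x|^{-2}$ by Lemma 1(iii). Hence, for large $L$,
$$c_1|x|^{-2}\le c\le c_2|x|^{-2},\qquad 0<b(w)\le c_2|x|^{-2-1/\beta},\qquad z\ge-c_2\quad\text{in }D,$$
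with $c_1,c_2>0$.

Choose $n>2+1/\beta$ with $n(n-N-2)\ge c_2$. Put $d=1-x\cdot e$ and $\phi=d^2|x|^{-n}$. In $D$,
$$\Delta\phi=2|x|^{-n}+4nd|x|^{-n-2}+n(n-N-2)|x|^{-2}\phi\ \ge\ 2|x|^{-n}+c\phi.$$
Fix $\delta>0$ with $\delta\phi\le c_0$ in $D$, and let $\theta=1/(\beta(n-2))\in(0,1)$. Let $h$ solve
$$h'=-\gamma h^{1-\theta},\qquad h(0)=c_0+c_2,\qquad \gamma=\min(2\delta,c_1)/c_2.$$
It vanishes at a finite time $t_1$ independent of $L$ and $e$. We take $L$ so large that $t_1\le L^{1/\beta}T/4$. Young's inequality gives $h^{1-\theta}|x|^{-1/\beta}\le h+|x|^{2-n}$, so
$$\mathcal L(\delta\phi-h)\le|x|^{-2}\left(c_2\gamma h^{1-\theta}|x|^{-1/\beta}-2\delta|x|^{2-n}-c_1h\right)\le0.$$
We have $\delta\phi-h\le z$ at $t=0$ and on $\partial D$, and both $z$ and $\phi$ tend to zero at infinity. The maximum principle yields $z(t_1)\ge\delta\phi\ge0$ in $D$.

Thus there is $L_0$ such that, for every $L\ge L_0$ and every $e$, the solution $u$ dominates its reflection on $\{x\cdot e<L\}$ at some time not exceeding $T/2$. By comparison in the half-space, this persists at later times. Finally, if $|x'|\ge|x|+2L_0$, the plane bisecting $x$ and $x'$ has $x$ on the same side as the origin. Its distance from the origin is $(|x'|^2-|x|^2)/(2|x'-x|)\ge L_0$. ∎

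## 4. The exponent $q_*$ and a Liouville theorem

Radial solutions of (1.2) satisfy
$$r^{N-1}(f^m)'=-\beta r^Nf+\int_0^rs^{N-1}\big((N\beta-\alpha)f+f^q\big)\,ds, \tag{4.1}$$
and there is an analogous identity for (1.4). Hence, if a bounded solution of either equation has a finite maximal interval of positivity, it tends to zero at the endpoint.

In the rest of this section $m<m_c$. Put $\ell=(N-2)/m$, so that $\ell>2/(1-m)$. A dot denotes $r\,d/dr$. For $F=F_\sigma$, the functions $P=-rF'/F$ and $\xi=r^2F^{1-m}$ satisfy
$$m\dot P=m^2P(P-\ell)+\xi(1-\sigma P),\qquad \dot\xi=\xi(2-(1-m)P).$$
As $r\to0$, we have $\xi\sim r^2$ and $P\sim r^2/(mN)$. Since $\dot P>0$ on $\{P=0\}$, $P$ stays positive.

**Lemma 3.** *We have $\sigma\in\mathcal Z$ if and only if $\sigma\ell<1$ and $P$ reaches $\ell$. In that case $P>\ell$ afterwards. The set $\mathcal Z$ is open in $[0,\infty)$, and (1.5) holds.*

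*Proof.* If $F$ reaches zero, then $P$ is unbounded. If $\sigma\ell\ge1$, then $P$ cannot reach $1/\sigma$, because either $\dot P<0$ on that line or the line is invariant. This proves necessity.

Suppose $\sigma\ell<1$ and $P$ reaches $\ell$. We have $\dot P>0$ whenever $P\ge\ell$ and $\sigma P<1$. So the crossing is transversal, $P>\ell$ afterwards, and $P\ge\ell+\delta$ from some radius on. If $F$ stayed positive, then $\xi\to0$, and so $\dot P\ge cP^2$ for large $r$. This forces blow-up at a finite radius, a contradiction. Hence $\sigma\in\mathcal Z$. Transversality gives openness, and $\sigma_*\le1/\ell$ gives $q_*\le m/m_c$.

Now let $\sigma\ell<1$. While $P<\ell$, define
$$G=\frac{\xi(1-\sigma P)}{mNP(1-P/\ell)},\qquad \chi=\frac{1-P/\ell}{1-\sigma P}\in(0,1].$$
Direct differentiation gives
$$\dot P=P(1-P/\ell)\big(2+N(G-1)\big),\qquad \dot G+NhG(G-1)=gG,$$
where
$$h=1-2P/\ell+\sigma P\chi,\qquad g=P\big(4/\ell-(1-m)-2\sigma\chi\big).$$
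As $r\to0$, both $G$ and $h$ tend to $1$. The integrating factor $\exp\int NhG\,dr/r$ then shows that $G\le1$ if $g\le0$ throughout, and $G>1$ if $g>0$ throughout.

If $m\le m_s$, then $4/\ell\le1-m$, so $g\le0$. Hence $\dot P\le2P(1-P/\ell)$, and $P$ never reaches $\ell$. Thus $\mathcal Z$ is empty.

If $m>m_s$ and $2\sigma<4/\ell-(1-m)$, then $\sigma\ell<1$, $g>0$ and $G>1$. If $P$ never reached $\ell$, we would have $P\to\ell$ and $h\to-1$. Then $\dot G\ge G(G-1)$ for large $r$, and $G$ would blow up at a finite radius, which is impossible. So $\sigma\in\mathcal Z$. Therefore $q_*\ge m+4/\ell-(1-m)=2m/m_c-1$. ∎

**Lemma 4.** *Let $\sigma\in\mathcal Z$ and $0<a<\alpha':=1/(1-m-2\sigma)$. There is no continuous, radial, nonnegative solution of $U_t=\Delta U^m$ on $(-\infty,0]\times\mathbb R^N$ such that*
$$U_t\le0,\qquad U(0,\cdot)=0,\qquad U(-1,0)=1,\qquad U\le2|t|^a\ \text{ for }t\le-1.$$

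*Proof.* Suppose $U$ exists. Each $U^m(t)$ is superharmonic, hence positive or identically zero. So there is $t_*\in(-1,0]$ such that $U$ is positive and smooth for $t<t_*$, and $U(t_*)=0$. For $t<t_*$, $U^m$ is a positive concave function of $r^{2-N}\in(0,\infty)$. Therefore $r^{N-2}U^m$ is nondecreasing in $r$, that is,
$$-rU_r/U\le\ell. \tag{4.2}$$

For $H>0$, the function
$$V(t,x)=H(1-t)^{\alpha'}F_\sigma\Big(\sqrt{\alpha'H^{1-m}}\,(1-t)^{\sigma\alpha'}|x|\Big)$$
is a positive solution of $V_t=\Delta V^m$ in a ball $|x|<R(t)$, and it vanishes on the boundary. By Lemma 3, there is $\delta\in(0,1)$ such that $P>\ell$ wherever $0<F_\sigma\le\delta$.

Choose $H$ so that $V(-L,0)=2L^a/\delta$. Since $a<\alpha'$, we have $V(-1,0)<1$ if $L$ is large.

At time $-L$, the function $V-U$ is positive at the origin and negative at $R(-L)$. At any of its zeros, $F_\sigma\le\delta$, so $-rV_r/V>\ell$. By (4.2), $(V-U)_r<0$ there. Hence there is exactly one zero.

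Fix $t_1\in(-1,t_*)$. For $t\in[-L,t_1]$ we have $V<U$ near $|x|=R(t)$. We can thus apply (F5) to $V^m-U^m$, in the variable $x/R(t)$, on a ball of radius slightly less than $1$. The value at the origin changes sign between times $-L$ and $-1$, so the zero number drops to $0$. Hence $V(t_1,0)<U(t_1,0)$. Letting $t_1\to t_*$ gives $V(t_*,0)\le0$, which is false. ∎

**Corollary 5.** $\mathcal Z=[0,\sigma_*)$. *Thus, for $m<m_c$, we have $q<q_*$ if and only if $1/k\in\mathcal Z$. In that case $m>m_s$, $k>\ell>N$ and $K>0$.*

*Proof.* Suppose $0\le\sigma_1<\sigma\in\mathcal Z$ and $\sigma_1\notin\mathcal Z$. By Lemma 3, $F_{\sigma_1}$ has $P<\ell$, so $\sigma_1P<1$. With $a=1/(1-m-2\sigma_1)$, the function
$$U=|t|^aF_{\sigma_1}\big(\sqrt a\,|t|^{\sigma_1a}|x|\big)$$
is then decreasing in time and contradicts Lemma 4. The remaining claims follow from Lemma 3. ∎

## 5. The upper bound

**Lemma 6.** *If $N\ge3$, $m>m_s$, $K>0$ and $u_0\in C_0$, then $\|u(t)\|_\infty=o\big((T-t)^{1/(1-m)}\big)$ as $t\to T$.*

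*Proof.* Put $w=u^m$, $\mu=1/(1-m)$, $\tau=T-t$, and
$$X=\int u^{m+1},\qquad I=\int\big(|\nabla w|^2+w^{p+1}\big),\qquad E=\int\Big(\frac{|\nabla w|^2}2+\frac{w^{p+1}}{p+1}\Big).$$
Since $\lambda>N-2$, Lemma 1(iii) shows that these are finite and continuous on $(0,T)$, and that $X'=-(m+1)I$. Also $2E\le I\le(p+1)E$.

To derive the energy identity, integrate by parts on $B_R$ over $[t_1,t_2]\subset(0,T)$. The one-sided bound on $u_t$ in (2.1) gives $\int_{t_1}^{t_2}|w_t|\,dt\le CR^{-\lambda}$ on $\partial B_R$. The boundary term is therefore $O(R^{N-2-2\lambda})$ and tends to zero. So $E$ is locally absolutely continuous, and by Cauchy–Schwarz,
$$E'=-m\int u^{m-1}u_t^2\le-\frac{mI^2}X\le\frac{2m}{m+1}\,\frac{EX'}X.$$
As in [BH], it follows that $EX^{-2m/(m+1)}$ is nonincreasing. Hence $-X'\le CX^{2m/(m+1)}$ for $t\ge T/2$. By Lemma 1(i), $X\to0$ as $t\to T$, so $X\le C\tau^{(m+1)\mu}$. Comparison and (F3) on $[t-\tau,t]$ give $\|u(t)\|_\infty\le C\tau^\mu$ near $T$.

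Thus $z(s,x)=\tau^{-\mu}u(t,x)$, with $s=-\log\tau$, is bounded. It solves
$$z_s=\Delta z^m+\mu z-e^{-(q-m)\mu s}z^q.$$
The quantity $J=\tau^{-2m\mu}E-\frac{m\mu}{m+1}\tau^{-(m+1)\mu}X$ is bounded below for large $s$, and
$$\frac{dJ}{ds}+m\int z^{m-1}z_s^2=m\mu\,\tau^{-2m\mu}(2E-I)\le0.$$
Since $z$ is bounded and $m<1$, we get $\int^\infty\!\!\int z_s^2\,dx\,ds<\infty$.

Take any $s_n\to\infty$ and any $x_n\in\mathbb R^N$. By (F2), a subsequence of $z(s_n+s,x_n+x)$ converges locally uniformly. The limit $\zeta$ is independent of $s$ and solves $\Delta\zeta^m+\mu\zeta=0$. By (F4), $\zeta=0$. Hence $\|z(s)\|_\infty\to0$. ∎

**Proposition 7.** *Assume either that $m\ge m_c$, or that $m<m_c$, $q<q_*$ and $u_0\in C_0$. Then*
$$\|u(t)\|_\infty\le C(T-t)^\alpha,\qquad 0\le t<T. \tag{5.1}$$

*Proof.* If not, there are $t_n\to T$ and $x_n$ such that, with $\tau_n=T-t_n$ and $M_n=u(t_n,x_n)$,
$$\tau_n^{-\alpha}M_n\ge\tfrac12\sup_{t\le t_n}(T-t)^{-\alpha}\|u(t)\|_\infty\to\infty.$$
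Set $R_n^2=\tau_nM_n^{m-1}$ and $u_n(t,x)=M_n^{-1}u(T+\tau_nt,x_n+R_nx)$. Then
$$\partial_tu_n=\Delta u_n^m-\tau_nM_n^{q-1}u_n^q,\qquad \tau_nM_n^{q-1}\to0,\qquad u_n\le2\max(1,|t|)^\alpha.$$
Also $u_n(-1,0)=1$, and $u_n=0$ for $t\ge0$. By (F2), a subsequence converges locally uniformly in $\mathbb R\times\mathbb R^N$ to a solution of $U_t=\Delta U^m$. The limit satisfies the same bound, with $U(-1,0)=1$ and $U(0,\cdot)=0$. By (2.1), $U_t\le0$.

*Case $m\ge m_c$.* We follow [HP]. Let $\varphi=\psi(x/R)^j$, where $\psi$ is a smooth cutoff equal to $1$ on $B_1$ and $j>2/(1-m)$. Hölder's inequality gives
$$\Big|\frac d{dt}\int U\varphi\Big|\le CR^{N(1-m)-2}\Big(\int U\varphi\Big)^m,\qquad\text{so}\qquad \int_{B_R}U(-1)\le CR^{N-2/(1-m)}.$$
If $m>m_c$, this forces $U(-1)=0$, a contradiction. If $m=m_c$, then $N\ge3$ and $U(-1)$ is integrable. But $U^m(-1)$ is nonzero and superharmonic. So $U(-1,x)\ge c|x|^{-(N-2)/m}=c|x|^{-N}$ for $|x|\ge1$, again a contradiction.

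*Case $m<m_c$.* By Corollary 5, Lemmas 2 and 6 apply. By Lemma 2 we may choose $|x_n|\le2L_0$. By Lemma 6, $R_n\to\infty$. Lemma 2 then gives $U(t,x)\ge U(t,x')$ whenever $|x|<|x'|$, so $U$ is radial by continuity. Choose $\sigma\in\mathcal Z$ with $\sigma>1/k$. Since $\alpha=1/(1-m-2/k)$, this contradicts Lemma 4 with $a=\alpha$. ∎

## 6. Uniqueness of the profile

Assume $K>0$. Call a positive radial solution $f$ of (1.2) on $\mathbb R^N$ *admissible* if
$$0\le-rf'/f\le k\qquad\text{and}\qquad r^kf(r)\to K\ \text{ as }r\to\infty.$$

**Proposition 8.** *There is at most one admissible solution. If there is one, then $q<q_*$.*

*Proof.* **Step 1: reduction to a system.** For $\varepsilon\in\{0,1\}$, consider radial solutions of
$$\Delta f^m+\beta rf'+\alpha f-\varepsilon f^q=0,\qquad f(0)=a>0,\quad f'(0)=0.$$
We use the standard phase variables (compare [IM])
$$P=-rf'/f,\qquad \xi=r^2f^{1-m},\qquad \eta=\varepsilon r^2f^{q-m}.$$
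With $\Phi(P)=mP(mP+2-N)$, and a dot denoting $r\,d/dr$,
$$m\dot P=\Phi(P)+\beta\xi(k-P)-\eta,\qquad \dot\xi=\xi(2-(1-m)P),\qquad \dot\eta=(q-m)(k-P)\eta. \tag{6.1}$$
Put $Q=\dot P$. While $P<k$, we can differentiate the first equation and eliminate $\xi$. This gives
$$m\dot Q=\mathcal G(P,Q)-\eta\,\mathcal H(P,Q), \tag{6.2}$$
where
$$\mathcal G=\Phi'(P)Q+(mQ-\Phi(P))\Big(2-(1-m)P-\frac Q{k-P}\Big),\qquad \mathcal H=(1-q)P+\frac Q{k-P}.$$
The key fact is that $\mathcal H>0$ when $0<P<k$ and $Q\ge0$.

Near the origin, $f$ is a smooth function of $r^2$, and
$$mNP=(\alpha a^{1-m}-\varepsilon a^{q-m})r^2+O(r^4).$$
If $\alpha a^{1-q}>\varepsilon$, then $\eta$ and $Q$ are smooth functions of $P$ near $0$. Write
$$\eta=\eta_0P+O(P^2),\qquad Q=2P+Q_0P^2+O(P^3).$$
The expansion of $P$ gives $\eta_0$, and the terms of order $P^2$ in (6.2) give $Q_0$:
$$\eta_0=\frac{\varepsilon mN}{\alpha a^{1-q}-\varepsilon},\qquad m(N+2)Q_0=2m^2-mN(1+q-2m)-(1-m)\eta_0. \tag{6.3}$$

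**Step 2: an admissible solution has $\alpha a^{1-q}>1$, and $0<P<k$ for $r>0$.** The inequality $P\ge0$ gives $\alpha a^{1-q}\ge1$, and equality would make $f$ constant.

If $P=0$ at some $r>0$, then also $\dot P=0$ there. So $f'=0$ and $\alpha f=f^q$ at that point, and again $f$ is constant.

If $P=k$ at some $r>0$, then $\dot P=0$ and $\eta=\Phi(k)$ there. The line $\{P=k,\ \eta=\Phi(k)\}$ is invariant for (6.1), which contradicts $P\to0$ as $r\to0$.

It follows that $\eta$ is strictly increasing. Since $\eta\to\Lambda<\infty$, we also have $\sup P=k$.

**Step 3: an admissible solution has $Q>0$ for all $r>0$.** Otherwise, let $r_1$ be the first zero of $Q$, and put $P_1=P(r_1)$. If $\dot Q(r_1)=0$, differentiating (6.2) gives $m\ddot Q(r_1)=-\dot\eta\,\mathcal H<0$. This is incompatible with $Q>0$ on $(0,r_1)$. So $\dot Q(r_1)<0$.

Since $\sup P=k$, there is a first $r_3>r_1$ with $P(r_3)=P_1$, and $Q(r_3)\ge0$. If $Q(r_3)=0$, then $\dot Q(r_3)<\dot Q(r_1)<0$ by (6.2), because $\eta$ increases. In either case $Q>0$ just before $r_3$. Hence there is $r_2\in(r_1,r_3)$ with $Q(r_2)=0$ and $Q>0$ on $(r_2,r_3)$. Put $P_2=P(r_2)\in(0,P_1)$.

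Parametrize the arcs $(0,r_1]$ and $[r_2,r_3]$ by $P$, as $(Q_1,\eta_1)$ and $(Q_2,\eta_2)$. On $[P_2,P_1]$ we have $\eta_2>\eta_1$. The function $\Psi=Q_1^2-Q_2^2$ is $C^1$ there, because $d(Q^2)/dP=2\dot Q$. It satisfies $\Psi(P_2)>0\ge\Psi(P_1)$. At its first zero, (6.2) gives
$$m\Psi'=2(\eta_2-\eta_1)\mathcal H>0,$$
which is impossible.

Thus $P$ increases from $0$ to $k$. We now regard $Q$ and $\eta$ as positive functions of $P\in(0,k)$.

**Step 4: comparison.** Let $f$ be admissible. Let $\tilde f$ be either an admissible solution with $\tilde f(0)>f(0)$, or the solution $F_{1/k}(\sqrt\alpha\,r)$ of the equation with $\varepsilon=0$. By (6.3), $\tilde\eta_0<\eta_0$ and $\tilde Q_0>Q_0$. We claim that, at equal values of $P$ and as long as $\tilde P<k$,
$$\tilde Q>Q,\qquad \tilde\eta/\eta\le\tilde\eta_0/\eta_0<1. \tag{6.4}$$

The first inequality holds for small $P$. While it holds, so does the second. This is trivial if $\tilde\eta=0$, and otherwise it follows from
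$$\frac d{dP}\log\frac{\tilde\eta}\eta=(q-m)(k-P)\Big(\frac1{\tilde Q}-\frac1Q\Big)<0.$$
At a first point where $\tilde Q=Q$, equation (6.2) would give
$$mQ\,\frac{d}{dP}(\tilde Q-Q)=(\eta-\tilde\eta)\mathcal H>0,$$
which is impossible. This proves (6.4).

If $\tilde f$ is admissible, then $\eta$ and $\tilde\eta$ both tend to $\Lambda>0$ as $P\to k$. This contradicts (6.4) and proves uniqueness.

The inequality $q<q_*$ is automatic if $m\ge m_c$. If $m<m_c$, take $\tilde f=F_{1/k}(\sqrt\alpha\,r)$. Since $K>0$, we have $\ell<k$, so $Q$ is continuous and positive on $(0,\ell]$. By (6.4), $\tilde P$ reaches $\ell$ at a finite radius. Lemma 3 and Corollary 5 give $q<q_*$. ∎

## 7. Convergence

**Proposition 9.** *Let $0<m<q<1$ and $u_0\in C_0$, and assume (5.1). Then $K>0$, an admissible solution $f$ exists, and (1.6) holds.*

*Proof.* **Step 1: the limit set.** With $\tau=e^{-s}$, put $v(s,y)=\tau^{-\alpha}u(T-\tau,\tau^{-\beta}y)$. This function is bounded and solves
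$$v_s=\Delta v^m+\beta y\cdot\nabla v+\alpha v-v^q.$$
For $t<0$, the functions
$$\tau^{-\alpha}u(T+\tau t,\tau^{-\beta}x)=|t|^\alpha v(s-\log|t|,|t|^\beta x)$$
solve the original equation, so (F2) applies to them. Let $\Omega$ be the set of locally uniform limits on $\mathbb R\times\mathbb R^N$ of $v(s_n+\cdot,\cdot)$, with $s_n\to\infty$. It is nonempty, compact and invariant under translations in $s$.

By Lemma 1(i), for every $A>K^m$ and all large $s$,
$$v^m(s,y)\le A|y|^{-\lambda}\big(1+Be^{-\nu\beta s}|y|^{-\nu}\big). \tag{7.1}$$
Together with (2.1), this shows that each $V\in\Omega$ satisfies
$$V\le K|y|^{-k},\qquad \|V(s)\|_\infty\ge(1-q)^\alpha.$$
In particular $K>0$. Since $\beta>0$, Lemma 2 shows that $V$ is radial and nonincreasing in $|y|$.

By (2.1), the function $|t|^\alpha V(-\log|t|,|t|^\beta x)$ is nonincreasing in $t$. Equivalently, $\Delta V^m\le V^q$. Since $V^q\le CV^m$, the strong maximum principle gives $V>0$. Lemma 1(ii) then gives $|y|^kV(s,y)\to K$ as $|y|\to\infty$. Consequently, *every stationary element of $\Omega$ is admissible.*

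By compactness and translation invariance, for each $R$ there is $\delta_R>0$ such that $V\ge\delta_R$ on $\mathbb R\times\overline B_R$ for all $V\in\Omega$. Hence $\Omega$ is also compact in $C^\infty_{\rm loc}$.

**Step 2: stationary comparison functions.** For $a>0$, let $f_a$ be the radial solution of (1.2) with $f_a(0)=a$, on its maximal interval of positivity. Call $a$ *exceptional* if this interval is $[0,\infty)$ and $f_a\le Kr^{-k}$.

If $a$ is exceptional, Step 1 applies to the solution $(1-t)^\alpha f_a((1-t)^\beta x)$ and shows that $f_a$ is admissible. By Proposition 8, at most one value of $a$ is exceptional.

If $a$ is not exceptional, then either $f_a$ exceeds $Kr^{-k}$ somewhere or, by (4.1), it tends to zero at a finite radius. In both cases there is $R_a$ in its interval of positivity such that
$$V(s,R_a)\ne f_a(R_a)\qquad\text{for all }s\in\mathbb R\text{ and }V\in\Omega.$$
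So (F5) applies to the number $Z_a(V,s)$ of zeros of $V(s)-f_a$ in $[0,R_a]$.

We record one consequence:

$(*)$ *If $V\in\Omega$ and $V(s,0)=a$ for all $s$, then $a$ is exceptional and $V\equiv f_a$.*

Indeed, otherwise $V(s,R)\ne f_a(R)$ for some $R$ and all $s$ in some interval. By (F5), the zero number on $[0,R]$ would be finite and would drop at every time in that interval, which is impossible.

**Step 3: $\Omega$ is a single point.** Fix $V\in\Omega$ and a nonexceptional $a$. Choose $s_n\to-\infty$ such that $V(s_n+\cdot)\to W\in\Omega$. By (F5), there is $s_*$ at which $W(s_*)-f_a$ has only simple zeros in $[0,R_a]$. Then $Z_a(V,s_n+s_*)=Z_a(W,s_*)$ for large $n$. By monotonicity, $Z_a(V,\cdot)$ is bounded on $\mathbb R$. Therefore $V(s,0)=a$ for only finitely many $s$.

This holds for all $a>0$ with at most one exception. So $V(s,0)$ has limits $a_\pm\in(0,\infty)$ as $s\to\pm\infty$. Apply $(*)$ to the limits of translates of $V$. We find that an exceptional value $a_*$ exists and that $a_\pm=a_*$. Moreover, $f:=f_{a_*}$ belongs to $\Omega$, and
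$$V(s)\to f\quad\text{in }C^1_{\rm loc}\quad\text{as }s\to\pm\infty.$$

Now let $a\ne a_*$. By uniqueness for the ODE, the zeros of $f-f_a$ in $[0,R_a]$ are simple, and neither endpoint is a zero. Thus $Z_a(V,s)$ has the same value near $s=-\infty$ and near $s=+\infty$. It is therefore constant, and $V(s,0)$ never equals $a$. Hence $V(s,0)\equiv a_*$, and $V\equiv f$ by $(*)$.

We have shown that $v(s)\to f$ locally uniformly.

**Step 4: relative error.** By (2.1), $\Delta u^m\le(1+Cu^{1-q})u^q$ for $t\ge T/2$. Hence, for each $\epsilon>0$ and all large $s$,
$$\Delta v^m\le(1+\epsilon)v^q\ \text{ in }\mathbb R^N,\qquad v\ge f(1)/2\ \text{ on }|y|=1.$$
For any $A\in(0,K^m)$, Lemma 1(ii) now gives $v^m\ge\Sigma_-$ for $|y|\ge1$ and large $s$, with $B$ and $\nu$ independent of $s$. Combining this with (7.1) and $|y|^kf\to K$, we obtain
$$\lim_{R\to\infty}\ \limsup_{s\to\infty}\ \sup_{|y|\ge R}\left|\frac{v(s,y)}{f(y)}-1\right|=0.$$
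Together with Step 3, this proves (1.6). ∎

### Proof of the Theorem

Part (c) is contained in Proposition 7.

For (a), Propositions 7, 8 and 9 give (1.6), with one admissible $f$ common to all data. Its strict monotonicity properties follow from Step 2 of Proposition 8.

Any positive solution $\tilde f\in C_0$ of (1.2) generates a self-similar solution of (1.1) with data in $C_0$. Applying (1.6) to it gives $\tilde f=f$.

We have $k>N$: for $m\ge m_c$ this follows from $q-m<1-m\le2/N$, and for $m<m_c$ it is in Corollary 5. Since $f\sim K|y|^{-k}$, (1.7) follows from (1.6). The statement for $\rho\le N/k$ follows from Lemma 1(iii).

For (b), suppose the upper limit is finite for some $u_0\in C_0$. Then (5.1) holds, so Proposition 9 produces an admissible solution, and Proposition 8 gives $q<q_*$. This is a contradiction. Finally, a positive solution of (1.2) in $C_0$ would generate a solution satisfying (5.1), so none exists. ∎
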